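# A short proof of the Jost function–determinant theorem for radial Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iantchenko and Korotyaev expressed the Jost function and the scattering phase of a radial Dirac operator through a modified Fredholm determinant. We give a short direct proof of their theorem, including its high-energy estimates, for every real integrable potential. All the asymptotics follow from one algebraic identity for vectors in $\mathbb C^2$. As a supplement, we prove their resonance counting formula without any smoothness assumption.

## 1. Introduction

### Setting

Fix $m\ge0$, $\kappa\in\{1,2,\dots\}$ and a real $v\in L^1(\mathbb R_+)$. The free radial Dirac operator in $L^2(\mathbb R_+;\mathbb C^2)$ is

$$H_0=J\frac d{dx}+Q(x),\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad Q=\begin{pmatrix}m&\kappa/x\\ \kappa/x&-m\end{pmatrix},$$

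with $\psi_1(0)=0$. We study the equation

$$J\psi'+Q\psi+v\psi=\lambda\psi.\tag{1}$$

Put $\Pi=\{\operatorname{Im}\lambda\ge0\}\setminus\{\pm m\}$ and $\sigma=\mathbb R\setminus[-m,m]$. Let $k=\sqrt{\lambda^2-m^2}$ be the branch on $\mathbb C\setminus[-m,m]$ with $k\sim\lambda$ at infinity. On $(-m,m)$ take its limit from above. Then $k$ is real on $\sigma$, and $\operatorname{Im}k>0$ on $\Pi\setminus\sigma$. Set

$$\rho=\frac{\lambda+m}{k}=\frac{k}{\lambda-m},\qquad k_0=-i\rho,\qquad \Omega_0=\int_0^\infty v\,dx .$$

We have $\operatorname{Re}\rho>0$ in $\mathbb C_+$, $\rho>0$ on $\sigma$, and $\rho=1+O(1/|\lambda|)$ at infinity.

We use the definitions of [IK]. The *Jost solution* $f^+$ of (1) and the *Jost function* $\mathfrak f$ are given by

$$f^+=(-ik)^\kappa e^{ikx}\left[\binom{k_0}{1}+o(1)\right]\quad(x\to\infty),\qquad \mathfrak f(\lambda)=\lim_{x\to0}\frac{x^\kappa f_1^+(x,\lambda)}{(2\kappa-1)!!}.$$

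On $\sigma$, the *scattering matrix*, in its usual stationary form, and the *scattering phase* are

$$\mathcal S=-\overline{\mathfrak f}/\mathfrak f,\qquad \phi_{\rm sc}=\arg\mathfrak f+\pi/2 .$$

For nonreal $\lambda$ let

$$Y(\lambda)=|v|^{1/2}(H_0-\lambda)^{-1}|v|^{1/2}\operatorname{sgn}v,\qquad D(\lambda)={\det}_2(I+Y)=\det\big[(I+Y)e^{-Y}\big].$$

Arguments are taken continuous on $\mathbb C_+\cup\sigma$, with $\arg\mathfrak f(i\eta)\to\Omega_0-\pi/2$ and $\arg D(i\eta)\to0$ as $\eta\to+\infty$. Part (a) below shows that these branches exist. Finally, set

$$\Omega(\lambda)=\frac1{2i}\operatorname{Tr}\big(Y(\lambda+i0)-Y(\lambda-i0)\big),\qquad \varepsilon(\lambda)=\frac1{|\lambda|}+\int_0^\infty\frac{|v(x)|\,dx}{1+|\lambda|x}.$$

The factor $1/2i$ is omitted in the first definition of $\Omega$ in [IK], but is present in their Proposition 5.3 and in their proof. By dominated convergence, $\varepsilon(\lambda)\to0$ as $|\lambda|\to\infty$.

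### The theorem

**Theorem 1.** *Let $v\in L^1(\mathbb R_+)$ be real.*

**(a)** *The functions $\mathfrak f$ and $D$ are analytic in $\mathbb C_+$, continuous on $\Pi$, and have no zeros in $\mathbb C_+\cup\sigma$. Uniformly as $\lambda\to\infty$ in $\Pi$,*
$$\mathfrak f=-ie^{i\Omega_0}+O(\varepsilon),\qquad D=1+O(\varepsilon).$$

**(b)** *The function $\Omega$ is well defined and continuous on $\mathbb R\setminus\{\pm m\}$, and vanishes on $(-m,m)$. On $\sigma$, with $j_l$ the spherical Bessel function,*
$$\Omega(\lambda)=\int_0^\infty v(x)\Big(\frac{k}{\lambda-m}[kx\,j_\kappa(kx)]^2+\frac k{\lambda+m}[kx\,j_{\kappa-1}(kx)]^2\Big)dx .$$

**(c)** *On $\sigma$, the phase $\phi_{\rm sc}$ is continuous and*
$$\mathcal S(\lambda)=\frac{D(\lambda-i0)}{D(\lambda+i0)}e^{-2i\Omega(\lambda)}=e^{-2i\phi_{\rm sc}(\lambda)},\qquad \phi_{\rm sc}(\lambda)=\Omega(\lambda)+\arg D(\lambda+i0).$$

**(d)** *As $\lambda\to\pm\infty$, both $\Omega$ and $\phi_{\rm sc}$ equal $\Omega_0+O(\varepsilon)$.*

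**(e)** *For $z\in\mathbb C_+$,*
$$\mathfrak f(z)=k_0(z)D(z)\exp\Big(i\Omega_0+\frac1\pi\lim_{R\to\infty}\int_{-R}^R\frac{\Omega(t)-\Omega_0}{t-z}\,dt\Big).$$

*If also $v\in L^\infty(0,a)$ for some $a>0$, then $\varepsilon(\lambda)=O(\ln|\lambda|/|\lambda|)$ and the integral in* (e) *converges absolutely over $\mathbb R$.*

### Previous work and what is new

The main theorem of Iantchenko and Korotyaev [IK, Theorem 2.1] gives the regularity in (a) and statements (b)–(d), with the logarithmic rate, for $v\in L^1\cap L^2\cap L^\infty(0,a)$. It gives (e) when also $v'\in L^1$. Theorem 1 therefore contains it in full.

Their proof, the only one I know of, follows their treatment of $\kappa=0$ in [IK2]. It uses:

- the spectral representation of $H_0$ and Hilbert–Schmidt resolvent estimates derived from it;
- the determinant formula for $\mathcal S$ from stationary scattering theory;
- the high-energy theorem for $\mathfrak f$ of Blancarte, Grébert and Weder [BGW, Theorem 3.2], quoted in [IK, Theorem 4.5];
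- a separate asymptotic analysis of $\Omega$;
- the reconstruction of $\log\mathfrak f$ and $\log D$ from their boundary phases.

There is also a general route from Jost functions to determinants. It goes back to Jost and Pais [JP] and was developed for semi-separable kernels by Gohberg, Goldberg and Kaashoek [GGK, Ch. IX] and by Gesztesy and Makarov [GM, Theorem 3.3]. It gives an identity at fixed $\lambda$. The high-energy estimates, which are needed for the phases in (c) and for (d) and (e), must still be supplied separately.

The present proof uses none of the five items above. Its main point is Lemma 3, which obtains all the high-energy information in a few lines from the identity

$$\xi\cdot\zeta=iW(\xi,\zeta)+(\xi_1+i\xi_2)(\zeta_1-i\zeta_2).\tag{2}$$

Here $\xi\cdot\zeta=\xi_1\zeta_1+\xi_2\zeta_2$, and $W(\xi,\zeta)=\xi_1\zeta_2-\xi_2\zeta_1$ is the Wronskian. The hypotheses $v\in L^2$ and $v'\in L^1$ turn out to be unnecessary, and boundedness near $0$ affects only the rate and the absolute convergence in (e).

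The other two lemmas use known ideas and are proved in full. Lemma 1 is the classical weighted Volterra iteration. Lemma 2 uses the "Volterra plus finite rank" splitting of [GGK, GM]. Their square-integrability hypothesis can fail here, and a weight repairs this.

## 2. Standard tools

### Determinants

The function ${\det}_2(I+X)$ is analytic on the Hilbert–Schmidt class, and is nonzero exactly when $I+X$ is invertible. For small $s$,

$${\det}_2(I+sX)=\exp\Big(-\sum_{n\ge2}\frac{(-s)^n}{n}\operatorname{Tr}X^n\Big).$$

Hence the traces $\operatorname{Tr}X^n$, $n\ge2$, determine ${\det}_2(I+X)$. If $I+X$ is invertible and $Z$ has rank at most one, the product rule for ${\det}_2$ gives

$${\det}_2(I+X+Z)={\det}_2(I+X)\,\big(1+\operatorname{Tr}[(I+X)^{-1}Z]\big)\,e^{-\operatorname{Tr}Z}.\tag{3}$$

See [S, Ch. 9].

### Free solutions

Let $u_l(z)=zj_l(z)$ and $w_l(z)=izh_l^{(1)}(z)$. These are elementary functions [AS, §10.1]:

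$$w_l(z)=(-i)^le^{iz}P_l(i/z),\qquad 2iu_l(z)=w_l(z)-(-1)^lw_l(-z).\tag{4}$$

Here $P_l$ is a real polynomial of degree $l$, with $P_l(0)=1$ and leading coefficient $(2l-1)!!$. The function $z^{-l-1}u_l(z)$ is even and entire, and equals $1/(2l+1)!!$ at $0$. Both families satisfy $g_l'+lg_l/z=g_{l-1}$ and $g_{l-1}'-lg_{l-1}/z=-g_l$. Therefore

$$p(x)=\binom{\rho\,u_\kappa(kx)}{u_{\kappa-1}(kx)},\qquad q(x)=\binom{w_\kappa(kx)}{\rho^{-1}w_{\kappa-1}(kx)}$$

solve (1) with $v=0$. The Wronskian of two solutions of (1) is constant, and letting $x\to0$ gives $W(q,p)=1$.

For $\lambda\in\Pi$ define the increasing weight

$$M(x)=e^{x\operatorname{Im}k}\Big(\frac{|k|x}{1+|k|x}\Big)^{\kappa}.$$

By (4) and the behaviour of $u_l$ at $0$,

$$|p|\le C_\kappa(1+|\rho|)\,M,\qquad |q|\le C_\kappa(1+|\rho|^{-1})\,M^{-1}.\tag{5}$$

Below, constants $C$ may depend on $m,\kappa,\|v\|_1$. They are uniform for $\lambda$ in compact subsets of $\Pi$, and also on $\Pi\cap\{|\lambda|\ge m+1\}$.

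Put $K(x,y)=q(x)p(y)^T-p(x)q(y)^T$. Then

$$K(x,x)=-J,\qquad |K(x,y)|\le C\,\frac{M(\max(x,y))}{M(\min(x,y))}.\tag{6}$$

For $\lambda\in\mathbb C_+$, the solution $p$ is regular at $0$ and $q$ decays at infinity. So $(H_0-\lambda)^{-1}$ has the usual Green kernel

$$G(x,y)=\begin{cases}p(x)q(y)^T,&x<y,\\ q(x)p(y)^T,&y<x.\end{cases}$$

By (5), $|G|\le C$ for $\lambda\in\Pi$. Thus the kernel of $Y$ is bounded by $C|v(x)v(y)|^{1/2}$. By dominated convergence and Morera's theorem, $Y$ is analytic in $\mathbb C_+$ and extends continuously to $\Pi$ in Hilbert–Schmidt norm. The same regularity holds for $D$ and for

$$T(\lambda)=\int_0^\infty v\;q\cdot p\,dx .$$

## 3. Three lemmas

Throughout this section $\lambda\in\Pi$.

**Lemma 1.** *Equation* (1) *has solutions $\varphi$ and $f$ with*

$$|\varphi-p|\le CM\int_0^x|v|,\qquad |f-q|\le CM^{-1}\int_x^\infty|v|.\tag{7}$$

*Their Wronskian $F=W(f,\varphi)$ satisfies $\mathfrak f=k_0F$ and has no zeros in $\mathbb C_+\cup\sigma$. The function $A(x)=W(q(x),\varphi(x))$ satisfies*

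$$A'=v\,q\cdot\varphi,\qquad A(0+)=1,\qquad A(\infty)=F.\tag{8}$$

*Proof.* Consider the equations

$$\varphi(x)=p(x)-\int_0^xK(x,y)v(y)\varphi(y)\,dy,\qquad f(x)=q(x)+\int_x^\infty K(x,y)v(y)f(y)\,dy.\tag{9}$$

By (5) and (6), these are Volterra equations for $\varphi/M$ and $Mf$, with bounded free terms and with kernels bounded by $C|v(y)|$. The $n$th terms of their Neumann series are at most $C(C\|v\|_1)^n/n!$. So there are solutions with $|\varphi|\le CM$ and $|f|\le C/M$, and (7) follows. They solve (1) because $K(x,x)=-J$.

The first relation in (8) follows by differentiation. The other two follow from (5) and (7).

By (4) and (7), $k_0k^\kappa f$ has the asymptotics that define $f^+$. These determine $f^+$ uniquely: a solution that is $o(e^{ikx})$ has zero Wronskian with $f$, so it is a multiple of $f$, and hence zero. As $x\to0$,

$$f=O(x^{-\kappa}),\qquad \varphi=\frac{(kx)^\kappa}{(2\kappa-1)!!}\left[\binom01+o(1)\right].$$

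Therefore $F=\lim_{x\to0}(kx)^\kappa f_1/(2\kappa-1)!!=\mathfrak f/k_0$.

Every solution of (1) satisfies $(\operatorname{Im}\psi_1\overline{\psi_2})'=|\psi|^2\operatorname{Im}\lambda$. Since $\varphi(0+)=0$, we get $\operatorname{Im}\varphi_1\overline{\varphi_2}\ge0$. On the other hand $\operatorname{Im}f_1\overline{f_2}<0$. Indeed, for $\lambda\in\mathbb C_+$ it increases strictly to $0$, and for $\lambda\in\sigma$ it equals its limit $-1/\rho$ at infinity. So $f$ and $\varphi$ are linearly independent, and $F\ne0$. ∎

**Lemma 2.** $F=De^{T}$.

*Proof.* Put $\alpha=|v|^{1/2}/M$ and $\beta=M|v|^{1/2}\operatorname{sgn}v$, so that $\alpha\beta=v$. Write

$$\alpha(x)G(x,y)\beta(y)=\mathbf 1_{y<x}\,\alpha(x)K(x,y)\beta(y)+\alpha(x)p(x)\,q(y)^T\beta(y).$$

Let $N$ and $Z$ be the operators with the two kernels on the right. Both kernels are bounded by $C|v(x)v(y)|^{1/2}$, so both operators are Hilbert–Schmidt. The operator $Z$ has rank at most one, and $\operatorname{Tr}Z=T$.

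For $n\ge2$, the trace of the $n$th power of a Hilbert–Schmidt operator is the cyclic integral of its kernel. The weights $M$ cancel in this integral, so $\operatorname{Tr}(N+Z)^n=\operatorname{Tr}Y^n$. Also $\operatorname{Tr}N^n=0$, because the kernel of $N$ is triangular. Hence

$${\det}_2(I+N+Z)=D,\qquad {\det}_2(I+N)=1.$$

The first equation in (9) says that $(I+N)(\alpha\varphi)=\alpha p$. Now (3) and (8) give

$$D=\Big(1+\int_0^\infty v\,q\cdot\varphi\,dx\Big)e^{-T}=Fe^{-T}.\qquad∎$$

**Lemma 3.** *For $|\lambda|\ge m+1$,*

$$|T-i\Omega_0|\le C\varepsilon(\lambda),\qquad |F-e^{i\Omega_0}|\le C\varepsilon(\lambda).$$

*Proof.* By (4), with $z=kx$,

$$q_1+iq_2=(-i)^\kappa e^{iz}(P_\kappa-P_{\kappa-1})(i/z)+i(\rho^{-1}-1)w_{\kappa-1}(z).$$

The polynomial $P_\kappa-P_{\kappa-1}$ has no constant term, so its value at $t$ is bounded by $C|t|(1+|t|)^{\kappa-1}$. Therefore

$$|q_1+iq_2|\le\frac{C}{M}\Big(\frac1{1+|\lambda|x}+\frac1{|\lambda|}\Big).$$

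Apply (2) to the pairs $(q,p)$ and $(q,\varphi)$. Since $|p|,|\varphi|\le CM$, we obtain

$$q\cdot p=i+r_0,\qquad q\cdot\varphi=iA+r_1,\qquad\int_0^\infty|v|\,(|r_0|+|r_1|)\,dx\le C\varepsilon(\lambda).$$

The first equality gives the bound for $T$. By the second, (8) reads $A'=ivA+vr_1$. Hence

$$Fe^{-i\Omega_0}-1=\int_0^\infty e^{-i\int_0^xv}\,v(x)\,r_1(x)\,dx,$$

which gives the bound for $F$. ∎

## 4. Proof of Theorem 1

By Lemmas 1 and 2,

$$\mathfrak f=k_0\,D\,e^{T}\quad\text{on }\Pi.\tag{10}$$

**(a)** The regularity of $D$ and $T$ was shown in §2, and (10) transfers it to $\mathfrak f$. Lemma 1 excludes zeros. The asymptotics follow from Lemma 3, since $\mathfrak f=k_0F$ and $D=Fe^{-T}$.

**(b)** The operator $H_0$ has real coefficients, so the kernels of $Y(\lambda\pm i0)$ are complex conjugates of each other. In particular $D(\lambda-i0)=\overline{D(\lambda+i0)}$.

On $\sigma$, formula (4) shows that $p$ is real and $\operatorname{Im}q=p/\rho$. Thus $\operatorname{Im}G(x,y)=\rho^{-1}p(x)p(y)^T$. So the jump of $Y$ has rank at most one, and

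$$\Omega=\rho^{-1}\int_0^\infty v\,p\cdot p\,dx=\operatorname{Im}T.$$

This is the stated formula.

On $(-m,m)$, both $k$ and $\rho$ are imaginary, so $p\in i^\kappa\mathbb R^2$ and $q\in i^{-\kappa}\mathbb R^2$. Then $G$ and $T$ are real, and $\Omega=0$. Hence

$$\Omega=\operatorname{Im}T\quad\text{on }\mathbb R\setminus\{\pm m\},\tag{11}$$

and $\Omega$ is continuous there.

**(c)** Take arguments in (10), using the principal value of $\arg\rho$:

$$\arg\mathfrak f+\pi/2=\arg\rho+\arg D+\operatorname{Im}T\quad\text{on }\mathbb C_+\cup\sigma.$$

No multiple of $2\pi$ appears, since both sides are continuous and tend to $\Omega_0$ at $i\infty$. On $\sigma$ this reads $\phi_{\rm sc}=\arg D+\Omega$. Since $\mathcal S=-\overline{\mathfrak f}/\mathfrak f=e^{-2i\phi_{\rm sc}}$ and $\overline D/D=e^{-2i\arg D}$, part (c) follows.

**(d)** For large $R$, we have $|D-1|<1/2$ on the connected set $\Pi\cap\{|\lambda|\ge R\}$. There $\arg D$ is the principal argument, so it is $O(\varepsilon)$. By (11) and Lemma 3, $\Omega=\Omega_0+O(\varepsilon)$. Now use (c).

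**(e)** The function $h=T-i\Omega_0$ tends to $0$ uniformly at infinity in $\Pi$. By (5), $|T|\le C_\kappa\|v\|_1(|\rho|+|\rho|^{-1})$, so $h=O(|\lambda\mp m|^{-1/2})$ near $\pm m$. Cauchy's formula on upper half-discs, indented at $\pm m$, gives for $z\in\mathbb C_+$

$$\lim_{R\to\infty}\int_{-R}^R\frac{h(t)\,dt}{t-z}=2\pi i\,h(z),\qquad\lim_{R\to\infty}\int_{-R}^R\frac{h(t)\,dt}{t-\bar z}=0.$$

Subtract the conjugate of the second identity from the first. By (11),

$$T(z)=i\Omega_0+\frac1\pi\lim_{R\to\infty}\int_{-R}^R\frac{\Omega(t)-\Omega_0}{t-z}\,dt .$$

Inserting this in (10) proves (e).

Finally, if $v\in L^\infty(0,a)$, then

$$\int_0^\infty\frac{|v|\,dx}{1+|\lambda|x}\le\|v\|_{L^\infty(0,a)}\frac{\ln(1+a|\lambda|)}{|\lambda|}+\frac{\|v\|_1}{a|\lambda|}.$$

So $\varepsilon=O(\ln|\lambda|/|\lambda|)$. The locally integrable integrand in (e) is then $O(t^{-2}\ln|t|)$ at infinity. This completes the proof. ∎

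*Remark.* Write $Y_\pm=Y(\lambda\pm i0)$ for $\lambda\in\sigma$. Formula (3) with $X=Y_+$ and $Z=Y_--Y_+$, together with (c), gives $\mathcal S=\det[(I+Y_-)(I+Y_+)^{-1}]$. So the operator-theoretic formula for $\mathcal S$, which is an input in [IK], is a consequence here.

## 5. Supplement: counting resonances

This section is not needed for Theorem 1. The following result is proved in [IK, Theorem 2.5] under the extra assumptions $v\in L^2$ and $v'\in L^1$. Its Schrödinger prototype is due to Zworski [Z].

**Theorem 2.** *Let $v\in L^1(\mathbb R_+)$ be real, and let $\gamma\in(0,\infty)$ be the supremum of its essential support. Then $D$ continues analytically from $\mathbb C_+$ to $\Lambda=\mathbb C\setminus[-m,m]$. The continuation has $2\gamma r/\pi+o(r)$ zeros in $|\lambda|\le r$, counted with multiplicity. For each $\delta>0$, all but $o(r)$ of them lie within angle $\delta$ of the real axis.*

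We use the Cartwright–Levinson theorem [K, Ch. III] in the following form. Suppose $E$ is entire of exponential type, bounded on $\mathbb R$, and $\limsup_{\eta\to\infty}\eta^{-1}\ln|E(\pm i\eta)|=\tau>0$ for both signs. Then $E$ has $2\tau r/\pi+o(r)$ zeros in $|\lambda|\le r$, and all but $o(r)$ of them lie within angle $\delta$ of $\mathbb R$.

The reduction to an entire function follows [IK]. To find its type we adapt Bennewitz's proof of the local Borg–Marchenko theorem [B], which was carried over to Dirac operators in [CG].

*Proof.* **Step 1: an entire function.** Let $\Phi_v(x,y)$ be the transfer matrix of (1) from $y>0$ to $x>0$. It is entire in $\lambda$, real for real $\lambda$, and has determinant $1$. Since $J$ is skew-Hermitian, Gronwall's inequality gives

$$\|\Phi_v(x,y)\|\le\exp\Big|\int_y^x\big(|\operatorname{Im}\lambda|+m+\kappa/t\big)\,dt\Big|.\tag{12}$$

Variation of constants, with $\varphi(y)-p(y)=o(y^\kappa)$ at $0$, yields

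$$\varphi(\gamma)=p(\gamma)+\int_0^\gamma\Phi_v(\gamma,y)J\,v(y)p(y)\,dy.$$

The function $k^{-\kappa}p(y)$ is entire in $\lambda$, real on $\mathbb R$, and $O(y^\kappa)$ locally uniformly in $\lambda$. So $k^{-\kappa}\varphi(\gamma)$ is entire and real on $\mathbb R$. By (4), the entries of $k^\kappa q(\gamma)$ are $e^{ik\gamma}$ times real polynomials in $\lambda$ and $ik$. Hence

$$F=W(q,\varphi)(\gamma)=\widehat F(\lambda,ik),$$

where $\widehat F$ is entire on $\mathbb C^2$ and real on $\mathbb R^2$. Thus $F$ continues to $\Lambda$. So does $T$, since $u_lw_l$ is entire. Therefore $D=Fe^{-T}$ continues to $\Lambda$ and has the same zeros as $F$.

The product $E(\lambda)=\widehat F(\lambda,ik)\widehat F(\lambda,-ik)$ is even in $k$, hence entire in $\lambda$. On $\Lambda$ it equals $F(\lambda)\overline{F(\bar\lambda)}$.

Put $B=W(p,\varphi)(\gamma)$. On $\sigma$ we have $\operatorname{Im}F=B/\rho$, so by analytic continuation

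$$E=F\,(F-2iB/\rho).\tag{13}$$

For large $\lambda\in\Pi$ we have $|F|\le C$ and $|B|\le CM(\gamma)^2$. Since $E$ is real on $\mathbb R$, it follows that $|E(\lambda)|\le Ce^{2\gamma|\operatorname{Im}\lambda|}$ on $\mathbb C$.

**Step 2: the type is $2\gamma$.** Suppose that $\limsup\eta^{-1}\ln|E(i\eta)|<2\gamma$. Since $|F(i\eta)|\to1$, formula (13) gives $B(i\eta)=O(e^{2b\eta})$ for some $b\in(0,\gamma)$.

For fixed $x\in(b,\gamma]$ set

$$U(x,\lambda)=\Phi_v(x,\gamma)\Phi_0(\gamma,x).$$

By (12), $U$ is entire of exponential type in $\lambda$, and is real and bounded on $\mathbb R$. At the point $\gamma$ we have $f=q$ and $\varphi=Fp-Bq$. So at the point $x$,

$$Uq=f,\qquad Up=(\varphi+Bf)/F.$$

As $\lambda=i\eta\to i\infty$, these vectors are $O(1/M(x))$ and $O(M(x))$ respectively, because $x>b$. By (5) and (6),

$$-UJ=(Uq)p^T-(Up)q^T$$

stays bounded. By reflection, $U$ is bounded on the whole imaginary axis. The Phragmén–Lindelöf principle in each quadrant and Liouville's theorem show that $U$ does not depend on $\lambda$.

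Differentiation in $x$ gives

$$U'=-J(\lambda-v-Q)U+UJ(\lambda-Q).$$

The coefficient of $\lambda$ must vanish, so $UJ=JU$. As $U$ is real with determinant $1$, it is a rotation $e^{\theta(x)J}$, with $\theta$ absolutely continuous. Since $QJ=-JQ$, the equation becomes

$$(\theta'-v)\,U=2\sin\theta\;QJ.$$

The left side commutes with $J$ and the right side anticommutes with $J$, so both vanish. Since $Q\ne0$, we get $\sin\theta=0$. Hence $\theta$ is constant and $v=\theta'=0$ almost everywhere on $(b,\gamma)$. This contradicts the definition of $\gamma$.

**Step 3: counting.** The Cartwright–Levinson theorem now applies to $E$ with $\tau=2\gamma$. Apart from finitely many zeros on $[-m,m]$, the zeros of $E$ are those of $D$ together with their complex conjugates. Halving the count $4\gamma r/\pi+o(r)$ proves the theorem. ∎
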